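\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[linesnumbered,ruled]{algorithm2e}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\tm}{\widetilde{m}}
\DeclareMathOperator{\supp}{supp}

\title{A Tight Approximation Algorithm for Monotone Submodular\\ Maximization under a Norm Budget}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the maximization of a monotone submodular function subject to a matroid constraint and a norm budget. Every item has a weight, and the vector of weights of the selected items must have norm at most a given budget. The norm is an arbitrary monotone symmetric norm, given by an oracle.

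We give a polynomial time $(1-e^{-1}-\eps)$-approximation for every $\eps>0$, with no violation of the budget. The ratio is best possible up to $\eps$. It extends to every constraint that is preserved when an item is replaced by a lighter one, provided that linear objectives admit an approximation scheme under the constraint. This includes a norm budget on the loads of related machines. The algorithm treats an optimal solution as a set of bins of unknown capacities. We learn these capacities from $O(\log n)$ guessed bits, and adapt a structuring technique, developed for submodular multiple knapsack, to round a fractional solution into the bins.
\end{abstract}

\section{Introduction}

Many selection tasks, such as placing sensors or summarizing data, call for a cheap set of items whose value exhibits diminishing returns. Submodular functions are the standard model for such values. A function $f:2^I\to\mathbb{R}_{\geq 0}$ is \emph{submodular} if $f(S)+f(T)\geq f(S\cup T)+f(S\cap T)$ for all $S,T\subseteq I$. It is \emph{monotone} if $f(S)\leq f(T)$ whenever $S\subseteq T$, and \emph{modular} if $f(S)=\sum_{i\in S}f(\{i\})$ for all $S$.

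For monotone submodular maximization the benchmark is the ratio $1-e^{-1}$. The greedy algorithm attains it under a cardinality constraint~\cite{NWF78}. A better constant requires exponentially many queries~\cite{NW78}, and is NP-hard to achieve even for coverage functions~\cite{Fei98}. The same ratio is known for a knapsack constraint~\cite{Svi04} and for a matroid constraint~\cite{CCPV11}. Up to an additive $\eps$, it is known for a matroid together with a constant number of knapsack constraints~\cite{CVZ10}. Fairstein, Kulik, Naor, Raz and Shachnai~\cite{FKNRS} obtained $1-e^{-1}-\eps$ for a multiple knapsack constraint (see also~\cite{SZZ20}), and a matroid constraint was later added in~\cite{FKS21}.

A knapsack constraint limits the sum of the selected weights. One may instead wish to limit their Euclidean norm, the sum of the $k$ largest ones, or many such quantities at once. All of these are expressed by a single \emph{monotone symmetric norm}, that is, a norm which is invariant under permutations of the coordinates and satisfies $\|u\|\leq\|v\|$ for $0\leq u\leq v$. Minimization of such norms has been studied extensively since the work of Chakrabarty and Swamy~\cite{CS19}.

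The corresponding packing problems were introduced recently by Aleman Espinosa, Ibrahimpur and Swamy~\cite{AIS26}. For modular rewards they gave polynomial time approximation schemes (PTASs) for norm-budgeted knapsack, and for scheduling on identical or related machines with a budget on the norm of the load vector. For submodular rewards they gave constant-factor approximations. To the best of our knowledge, it has remained open whether a general norm budget admits the ratio $1-e^{-1}-\eps$, even without further constraints.

\subsection{Our Results}

An instance of \emph{submodular norm-budgeted knapsack} (SNBK) has a set of items $I=\{1,\ldots,n\}$ with weights $w_1\geq\cdots\geq w_n\geq 0$, and a budget $W\geq 0$. It also has oracles for a monotone submodular function $f:2^I\to\mathbb{R}_{\geq0}$, a matroid $\cM$ on $I$, and a monotone symmetric norm on $\mathbb{R}^n$. For $S\subseteq I$, let $w_S$ be the vector that agrees with $w$ on $S$ and is zero elsewhere. The goal is to maximize $f(S)$ over the independent sets $S$ with $\|w_S\|\leq W$.

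\begin{theorem}\label{thm:main}
For every $\eps\in(0,1)$ there is a randomized $(1-e^{-1}-\eps)$-approximation for SNBK with running time $n^{O(\eps^{-7})}$. If $f$ is modular, there is a deterministic PTAS.
\end{theorem}

The returned set is always feasible, and the ratio holds with probability at least $1-2^{-n}$. Unit weights and the $\ell_1$ norm give a cardinality constraint, so the constant $1-e^{-1}$ cannot be improved~\cite{NW78,Fei98}.

Theorem~\ref{thm:main} follows from a statement in which no norm appears. Let $[i]=\{1,\ldots,i\}$. We say that $S$ is \emph{dominated} by $O$, and write $S\preceq O$, if
\[
|S\cap[i]|\leq|O\cap[i]|\qquad\text{for all } i\in[n].
\]
In this case, for every $k\leq |S|$, the $k$-th heaviest item of $S$ weighs no more than the $k$-th heaviest item of $O$.

\begin{theorem}\label{thm:list}
For every $\eps\in(0,1)$ there is a randomized algorithm that, given only $f$, $\cM$ and the order of the items, outputs in time $n^{O(\eps^{-7})}$ a list $\cL$ of independent sets. With probability at least $1-2^{-n}$, for every independent set $O$ there is $S\in\cL$ with
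\[
S\preceq O\qquad\text{and}\qquad f(S)\geq(1-e^{-1}-\eps)f(O).
\]
If $f$ is modular, a deterministic algorithm achieves the factor $1-\eps$.
\end{theorem}

Call a non-empty family $\cF\subseteq2^I$ \emph{shifted} if $O\in\cF$ and $S\preceq O$ imply $S\in\cF$. These are the feasible regions of regular $0$--$1$ programs~\cite{HJP74}. The sets that obey a norm budget form a shifted family. So do the solutions of any number of knapsack constraints that order the items in the same way. Whenever membership in a shifted family can be tested, it suffices to pick the best member in $\cL$. When membership is hard to test, an algorithm for modular objectives is enough.

\begin{corollary}\label{cor:blackbox}
Let $\cF$ be a shifted family over which non-negative modular functions can be maximized within a factor $\alpha$ in polynomial time. Then, for every $\eps>0$, there is a randomized $\alpha(1-e^{-1}-\eps)$-approximation for maximizing a monotone submodular function over the members of $\cF$ that are independent in a given matroid.
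\end{corollary}

As an application, consider machines $b=1,\ldots,q$ with speeds $s_b$, where $q$ is part of the input. A schedule assigns a set of items $A_b$ to each machine $b$. It is feasible if the load vector $\big(\sum_{i\in A_b}w_i/s_b\big)_{b}$ has norm at most $W$. The sets of items that have a feasible schedule form a shifted family, and maximizing a modular reward over this family admits a PTAS~\cite[Section~9.2]{AIS26}. Corollary~\ref{cor:blackbox} therefore gives $1-e^{-1}-\eps$ for monotone submodular rewards, for every monotone symmetric norm, and even with a matroid constraint. The $\ell_\infty$ norm is the multiple knapsack case, which was known~\cite{FKNRS,FKS21}.

\subsection{Tools and Techniques}

Our rounding step adapts the structuring technique of~\cite{FKNRS}. There, bins are sorted by capacity and partitioned into blocks of exponentially growing cardinalities, and each block receives a uniform capacity. This is paid for by evicting a small part of the solution and shifting the rest into earlier blocks. Because the blocks grow, the probabilities that random rounding overfills them have a small sum. The first few blocks, where concentration fails, are handled by enumeration.

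A norm budget has no bins, but an optimal solution $O$ provides some. View each $o\in O$ as a bin of capacity $w_o$ that holds one item. Any set that can be packed in these bins obeys the budget. For known capacities, the packable sets form a second matroid. General techniques for two matroids give the ratio $1/2-\eps$~\cite{LSV10}. Exponentially growing blocks allow us to round for $\cM$ alone, and to satisfy the second matroid by concentration (Section~\ref{sec:rounding}).

The main obstacle is that the capacities are unknown. Even after structuring there are $\Theta(\log n)$ of them, and trying all possibilities takes time $n^{\Theta(\log n)}$. Guessing them up to a factor $1+\eps$, as is done for norm minimization~\cite{CS19}, violates the budget. Such a violation cannot be repaired by dropping a few items, as the $\ell_\infty$ norm shows.

We overcome this by grouping a \emph{pool} of candidate items. At each step of a continuous greedy process we scan the items from light to heavy, and collect candidates in levels whose values decrease geometrically. The pool contains a good substitute for $O$, yet its total value is only a constant times $f(O)$. We can therefore cut each level into a constant number of blocks and afford to evict a few blocks' worth of items from every level. After shifting, the capacities are described by \emph{one bit per block}. The small total value of the pool also means that a linear estimate of the gain stays valid for a step of constant length. Hence there are only constantly many steps, and $O(\log n)$ bits are guessed in all.

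Several other ingredients have precedents. Shifting between equal groups is due to Fernandez de la Vega and Lueker~\cite{FL81}. Chekuri and Khanna~\cite{CK05} guess the light items of each profit class with $O(\log n)$ bits for modular objectives. Continuous greedy with steps of constant length appears in~\cite{BV14}, and Ene and Nguyen~\cite{EN19} combine it with guessed marginal values for a knapsack constraint. Our pools resemble the representative sets of~\cite{DKS23} and the buckets of the streaming algorithm in~\cite{FLNSZ22}.

\section{Preliminaries}\label{sec:prelim}

Throughout, the ground set is a subset of $[n]$, $n\geq2$, and a larger index means a lighter item. We write $S+i$ and $S-i$ for adding and removing an item, and $x(S)=\sum_{i\in S}x_i$. A vector $x$ satisfies $x\preceq O$ if $x([i])\leq|O\cap[i]|$ for all $i$. For a matroid $\cM$, the convex hull of the indicator vectors of its independent sets is denoted by $P(\cM)$. This polytope is down-closed.

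For $A\subseteq I$ let $f_A(S)=f(A\cup S)-f(A)$. This function is monotone and submodular. The \emph{multilinear extension} of $f$ is $F(z)=\E[f(R)]$, where $R$ contains each item $i$ independently with probability $z_i$. Its partial derivatives are
\[
\partial_iF(z)=\E[f(R+i)-f(R-i)].
\]
They are non-negative, and by submodularity they do not increase when $z$ increases. Raising $z_i$ by $\alpha$ raises $F$ by exactly $\alpha\,\partial_iF(z)$. For a set $O$ and $o\in O$, define the \emph{share} of $o$ in $O$ by
\[
a_o=f(O\cap[o])-f(O\cap[o-1]).
\]
The shares sum to $f(O)-f(\emptyset)$. The next claim is proved in Appendix~\ref{app:basic}.

\begin{claim}\label{clm:basic}
Let $f$ be non-negative, monotone and submodular, let $z\in[0,1]^I$, and let $(a_o)_{o\in O}$ be the shares of a set $O$. Then:
\begin{enumerate}
\item $F(\gamma z)\geq\gamma F(z)$ for all $\gamma\in[0,1]$.
\item $f(T)\geq f(\emptyset)+\sum_{o\in T}a_o$ for all $T\subseteq O$.
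\item $\sum_{o\in O}\min\{a_o,\partial_oF(z)\}\geq f(O)-F(z)$.
\end{enumerate}
\end{claim}

Running times count oracle calls and arithmetic operations. Our algorithms use the parameters
\[
\mu=\frac{1}{\lceil 48/\eps\rceil},\qquad \delta=\mu^3,\qquad K=18\mu^{-3},\qquad \xi=18\mu^{-4}.
\]

\section{The Approximation Algorithm}

We begin with the usual enumeration step, which makes all marginal values small. Let $A$ be an independent set with $|A|=\xi$. The \emph{residual instance} of $A$ has the items
\[
I_A=\{i\in I\setminus A: f_A(\{i\})\leq f(A)/\xi\},
\]
the objective $f_A$, and the contraction $\cM/A$ restricted to $I_A$. The items keep their indices.

\begin{lemma}\label{lem:residual}
Let $O$ be independent, with $|O|>\xi$ and $f(O)>0$. There is $A\subseteq O$ with $|A|=\xi$ and $f(A)>0$ such that $O\setminus A\subseteq I_A$. Moreover, for some integer $0\leq h\leq\lceil\log_2n\rceil$, the number $\tau=2^hf(A)$ satisfies $f(O)\leq\tau\leq2f(O)$.
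\end{lemma}

\begin{proof}
Build $A$ in $\xi$ steps, each time adding an item of $O$ with the largest marginal value. For $o\in O\setminus A$, submodularity implies that $f_A(\{o\})$ is at most the gain of each step. These gains sum to at most $f(A)$, so $o\in I_A$. It follows that $f(A)\leq f(O)\leq f(A)+(n-\xi)f(A)/\xi\leq nf(A)$. Thus $f(A)>0$, and the smallest $h\geq0$ with $2^hf(A)\geq f(O)$ is as required.
\end{proof}

\begin{definition}
Let $\tau>0$ and $\upsilon=\tau/\xi$. An instance $(I,f,\cM)$ is \emph{$\tau$-bounded} if $f(\emptyset)=0$ and $f(\{i\})\leq\upsilon$ for all $i\in I$. A \emph{target} of such an instance is an independent set $O$ with $f(O)\leq\tau$.
\end{definition}

The residual instance of $A$ is $\tau$-bounded for every $\tau\geq f(A)$. In a $\tau$-bounded instance all partial derivatives of $F$ lie in $[0,\upsilon]$.

Our algorithms estimate these derivatives by sampling. We call a run \emph{accurate} if all of its estimates meet the requirement~\eqref{eq:estimate} given in Section~\ref{sec:structuring}. We show there that, in polynomial time, the entire run can be made accurate with probability at least $9/10$. For modular $f$ the derivatives are known exactly and no sampling is needed.

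The central step finds a direction of progress that is dominated by the unknown target. It is proved in Section~\ref{sec:structuring}.

\begin{lemma}\label{lem:structuring}
Given a $\tau$-bounded instance and $x\in[0,1-\delta]^I$, Algorithm~\ref{alg:structuring} returns in time $n^{O(\mu^{-4})}$ a list $\cY$ of vectors in $[0,\delta]^I$, each with an independent support. If the run is accurate, then for every target $O$ there is $y\in\cY$ such that $\supp(y)\preceq O$ and
\[
F(x+y)-F(x)\geq\delta\,\big(f(O)-F(x)-20\mu\tau\big).
\]
\end{lemma}

In Section~\ref{sec:rounding} we iterate this step and then round the result. The guarantees are as follows.

\begin{lemma}\label{lem:relaxation}
Given a $\tau$-bounded instance, one can compute in time $n^{O(\mu^{-7})}$ a list $\cX$ of points in $P(\cM)$. If the run is accurate, then for every target $O$ there is $x\in\cX$ with $x\preceq O$ and $F(x)\geq(1-e^{-1})f(O)-20\mu\tau$.
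\end{lemma}

\begin{lemma}\label{lem:rounding}
Given a $\tau$-bounded instance and $x\in P(\cM)$, Algorithm~\ref{alg:rounding} returns an independent set $R$ in polynomial time. With probability at least $9/10$,
\[
|R\cap[i]|\leq x([i])\ \text{ for all } i\in[n],\qquad\text{and}\qquad f(R)\geq(1-4\mu)F(x)-2\mu\tau.
\]
\end{lemma}

Algorithm~\ref{alg:main} combines these procedures.

\begin{algorithm}[h]
\DontPrintSemicolon
\KwIn{A monotone submodular function $f$ and a matroid $\cM$ on $I=[n]$.}
Let $\cL$ be the list of all independent sets of size at most $\xi$.\;
\ForAll{independent $A$ with $|A|=\xi$ and $f(A)>0$, and $h\in\{0,\ldots,\lceil\log_2n\rceil\}$}{
Compute the list $\cX$ of Lemma~\ref{lem:relaxation} for the residual instance of $A$, with $\tau=2^hf(A)$.\;
For each $x\in\cX$, obtain a set $R$ by Algorithm~\ref{alg:rounding} and add $A\cup R$ to $\cL$.\;
}
Return $\cL$.\;
\caption{List the Candidate Solutions}\label{alg:main}
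\end{algorithm}

\begin{lemma}\label{lem:approx}
Fix an independent set $O$. With probability at least $1/2$, the list returned by Algorithm~\ref{alg:main} contains a set $S\preceq O$ with $f(S)\geq(1-e^{-1}-\eps)f(O)$.
\end{lemma}

\begin{proof}
If $|O|\leq\xi$ take $S=O$, and if $f(O)=0$ take $S=\emptyset$. Otherwise, consider the iteration with the set $A$ and the number $\tau$ of Lemma~\ref{lem:residual}. The set $O'=O\setminus A$ is a target of the residual instance, and $f_A(O')=f(O)-f(A)$.

Suppose that the run is accurate, and let $x\preceq O'$ be the point given by Lemma~\ref{lem:relaxation}. Suppose also that the rounding of $x$ has the properties in Lemma~\ref{lem:rounding}. Both events hold with probability at least $4/5$. Then $R\preceq O'$, and hence $S=A\cup R\preceq O$. Furthermore,
\begin{align*}
f(S)=f(A)+f_A(R)&\geq f(A)+(1-4\mu)\big((1-e^{-1})f_A(O')-20\mu\tau\big)-2\mu\tau\\
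&\geq(1-e^{-1})f(O)-4\mu f(O)-22\mu\tau\\
&\geq(1-e^{-1}-48\mu)f(O).
\end{align*}
The last inequality uses $\tau\leq2f(O)$. Since $48\mu\leq\eps$, the lemma follows.
\end{proof}

\begin{lemma}\label{lem:time}
Algorithm~\ref{alg:main} runs in time $n^{O(\eps^{-7})}$, and all the sets it returns are independent.
\end{lemma}

\begin{proof}
There are $n^{O(\xi)}=n^{O(\mu^{-4})}$ iterations, and each takes time $n^{O(\mu^{-7})}$. Every set $R$ is independent in $\cM/A$, so $A\cup R$ is independent in $\cM$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:list}]
Take the union of the lists from $2n$ independent runs of Algorithm~\ref{alg:main}. By Lemma~\ref{lem:approx}, this fails for a given set $O$ with probability at most $2^{-2n}$, and there are at most $2^n$ sets. Lemma~\ref{lem:time} bounds the running time.

If $f$ is modular, replace the body of the loop by one call to Algorithm~\ref{alg:structuring} with $x=0$, and add $A\cup\supp(y)$ to $\cL$ for every $y\in\cY$. In the residual instance $F(y)\leq\delta f_A(\supp(y))$. By Lemma~\ref{lem:structuring}, some $y$ has $\supp(y)\preceq O\setminus A$ and $f_A(\supp(y))\geq f_A(O\setminus A)-20\mu\tau$. The corresponding set in $\cL$ is dominated by $O$ and has value at least $(1-40\mu)f(O)$.
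\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Return the most valuable $S\in\cL$ with $\|w_S\|\leq W$. Such a set exists because $\emptyset\in\cL$. Let $O$ be an optimal solution. If $S\preceq O$, then the sorted vector $w_S$ is coordinatewise at most the sorted vector $w_O$. By symmetry and monotonicity, $\|w_S\|\leq\|w_O\|\leq W$. Thus the set promised by Theorem~\ref{thm:list} is feasible.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:blackbox}]
For each $S\in\cL$, give every item of $S$ a reward equal to its share in $S$, and give the other items reward zero. Let $T\in\cF$ be the output of the $\alpha$-approximation for these rewards. The set $T\cap S$ is independent, and it belongs to $\cF$ since $T\cap S\preceq T$. Return the best of these sets.

Let $S$ be the set that Theorem~\ref{thm:list} provides for an optimal solution. Then $S\in\cF$, so the reward of $T\cap S$ is at least $\alpha(f(S)-f(\emptyset))$. By Claim~\ref{clm:basic}(2), $f(T\cap S)\geq\alpha f(S)$.
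\end{proof}

\subsection{Structuring the Instance}\label{sec:structuring}

In this section we prove Lemma~\ref{lem:structuring}. Fix a $\tau$-bounded instance. \emph{Level} $\ell$ has the value
\[
\rho_\ell=\upsilon(1+\mu)^{-\ell},\qquad \ell=0,1,\ldots,L,
\]
where $L$ is the smallest non-negative integer with $\rho_L\leq\mu\tau/n$. Then $\upsilon/\rho_L\leq n$, so $L=O(\mu^{-1}\log n)$. We also have
\begin{equation}\label{eq:sumrho}
\sum_{\ell=0}^L\rho_\ell\leq\frac{2\upsilon}{\mu}\leq\frac{\mu\tau}{3}.
\end{equation}

Whenever the algorithm needs a derivative $m=\partial_iF(z)$, it computes an estimate $\tm\geq0$ that is required to satisfy
\begin{equation}\label{eq:estimate}
m-\rho_L\leq\tm\leq m.
\end{equation}
To do so, average fresh samples of $f(R+i)-f(R-i)\in[0,\upsilon]$, subtract $\rho_L/2$, and replace a negative result by zero. By Hoeffding's inequality, $O(n^2\log(1/p))$ samples give~\eqref{eq:estimate} with probability at least $1-p$. Algorithm~\ref{alg:main} makes $n^{O(\mu^{-7})}$ estimates in total, so a suitable inverse polynomial $p$ makes the run accurate with probability at least $9/10$.

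Algorithm~\ref{alg:structuring} guesses a size limit $k_\ell$ for each level and fills a pool $P_\ell$ with light items whose marginal value is at least $\rho_\ell$. Marginal values are measured at a temporary point $z$, which includes a small amount of every item pooled so far. The algorithm then cuts the pools into blocks and guesses a subset of the blocks. The items in the chosen blocks play the role of bins.

\begin{algorithm}[h]
\DontPrintSemicolon
\KwIn{A $\tau$-bounded instance and $x\in[0,1-\delta]^I$.}
Set $\cY=\emptyset$.\;
\ForAll{sequences $k_0\leq\cdots\leq k_L$ of numbers in $\{1,2,4,\ldots,2^{\lceil\log_2n\rceil}\}$}{
Set $z=x$, and $P_\ell=\emptyset$ for all $\ell$.\;
\For{$i\in I$ in decreasing order of index}{
Compute an estimate $\tm_i$ of $m_i=\partial_iF(z)$.\;
Add $i$ to every $P_\ell$ such that $\rho_\ell\leq\tm_i$, $|P_\ell|<k_\ell$, and $P_\ell+i$ is independent.\label{line:add}\;
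If $i$ joined some pool, set $c_i=\max\{\rho_\ell:i\in P_\ell\}$ and $\alpha_i=\delta c_i/\tm_i$, and increase $z_i$ by $\alpha_i$.\;
}
Let $P=\bigcup_\ell P_\ell$ and $g_\ell=\lceil\mu^3k_\ell\rceil$. Order each $P_\ell$ by increasing index and cut it into consecutive blocks of $g_\ell$ items, where only the first block may be smaller.\label{line:blocks}\;
\ForAll{$(Z_0,\ldots,Z_L)$ such that each $Z_\ell$ is a union of blocks of $P_\ell$}{
Find an independent set $Y^*\subseteq P$ that maximizes $c(Y^*)$ subject to $|Y^*\cap[i]|\leq\sum_\ell|Z_\ell\cap[i]|$ for all $i\in[n]$.\label{line:intersection}\;
Add $y=\sum_{i\in Y^*}\alpha_i\one_{\{i\}}$ to $\cY$.\;
}
}
Return $\cY$.\;
\caption{Structure the Candidates in Blocks}\label{alg:structuring}
\end{algorithm}

Since $c_i\leq\tm_i$, we have $0<\alpha_i\leq\delta$. Thus $z\in[0,1]^I$, and every $y\in\cY$ lies in $[0,\delta]^I$ and has an independent support. There are at most $2^{L+1+\lceil\log_2n\rceil}$ sequences $(k_\ell)$. Each pool has at most $\mu^{-3}$ blocks, so the inner loop has at most $2^{(L+1)\mu^{-3}}=n^{O(\mu^{-4})}$ iterations. The prefix constraints in Line~\ref{line:intersection} define a laminar matroid. That line is therefore an instance of weighted matroid intersection, which is solvable in polynomial time~\cite{Fra81}. This gives the running time in Lemma~\ref{lem:structuring}.

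For the rest of the section assume that the run is accurate, and fix a target $O$ with shares $(a_o)_{o\in O}$. Let
\[
n_\ell=|\{o\in O:a_o\geq\mu\rho_\ell\}|,
\]
and let $k_\ell$ be the smallest power of two that is at least $\max\{1,n_\ell\}$. This sequence is non-decreasing, and we consider the iteration that uses it. An item $o$ is counted by $n_\ell$ only at levels with $\rho_\ell\leq a_o/\mu$, and the values of these levels sum to at most $(1+\mu)a_o/\mu^2$. Using $k_\ell\leq1+2n_\ell$, $\sum_oa_o\leq\tau$ and~\eqref{eq:sumrho}, we get
\begin{equation}\label{eq:poolvalue}
c(P)\leq\sum_\ell\rho_\ell k_\ell\leq\frac{\mu\tau}{3}+\frac{2(1+\mu)\tau}{\mu^2}\leq\frac{3\tau}{\mu^2}.
\end{equation}
For $o\in O$ define $r_o=\min\{a_o,\tm_o\}$. We first show that the numbers $c_i$ and $r_o$ reduce the step to a modular problem.

\begin{lemma}\label{lem:linear}
For every $Y\subseteq P$ we have $F\big(x+\sum_{i\in Y}\alpha_i\one_{\{i\}}\big)-F(x)\geq\delta\,c(Y)$. Also,
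\[
\sum_{o\in O}r_o\geq f(O)-F(x)-7\mu\tau.
\]
\end{lemma}

\begin{proof}
Starting from $x$, raise the coordinates of $Y$ in the order of the scan. When coordinate $i$ is raised, the current point is at most the point at which $m_i$ was defined. The gain is thus at least $\alpha_im_i\geq\alpha_i\tm_i=\delta c_i$. This proves the first statement.

Let $z$ be the point at the end of the scan. Every $i\in P$ has $\tm_i\geq\rho_L$, so $m_i\leq2\tm_i$ by~\eqref{eq:estimate}. Hence, by~\eqref{eq:poolvalue},
\[
F(z)-F(x)=\sum_{i\in P}\alpha_im_i\leq2\delta\,c(P)\leq6\mu\tau.
\]
For $o\in O$ we have $\tm_o\geq m_o-\rho_L\geq\partial_oF(z)-\rho_L$. Claim~\ref{clm:basic}(3) now gives
\[
\sum_{o\in O}r_o\geq f(O)-F(z)-n\rho_L\geq f(O)-F(x)-7\mu\tau.\qedhere
\]
\end{proof}

Next, we move the target into the pools.

\begin{lemma}\label{lem:exchange}
There are pairwise disjoint sets $Y_\ell\subseteq P_\ell$, $0\leq\ell\leq L$, whose union $Y$ is independent and satisfies $Y\preceq O$, such that
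\[
\sum_\ell\rho_\ell|Y_\ell|\geq\sum_{o\in O}r_o-3\mu\tau.
\]
\end{lemma}

\begin{proof}
Let $O_1=\{o\in O:r_o\geq\rho_L\}$. The \emph{level} of $o\in O_1$ is the smallest $\ell$ with $\rho_\ell\leq r_o$, and we write $\rho(o)=\rho_\ell$. As $r_o\leq a_o\leq\rho_0$, we have $\rho(o)\geq r_o/(1+\mu)$. The items outside $O_1$ contribute at most $n\rho_L\leq\mu\tau$ to $\sum_or_o$. Therefore,
\begin{equation}\label{eq:levels}
\sum_{o\in O_1}\rho(o)\geq\frac{\sum_{o\in O}r_o-\mu\tau}{1+\mu}.
\end{equation}
For $o\in O_1$ of level $\ell$, let $Q_o=\{i\in P_\ell:i\geq o\}$. This independent set is the content of $P_\ell$ just after $o$ is scanned. Since $\rho_\ell\leq\tm_o$, Line~\ref{line:add} ensures that $Q_o$ spans $o$ or $|Q_o|=k_\ell$.

We maintain a set $D\subseteq O_1$ and an injection $\varphi:D\to I$ with an independent image. Initially $D=O_1$ and $\varphi$ is the identity. Process the items of $O_1$ by non-decreasing level, and skip those that have been removed from $D$. When $o$, of level $\ell$, is processed, we still have $\varphi(o)=o$. Let $T=\varphi(D-o)$. We reset $\varphi(o)$ to an item of $Q_o$, in one of two ways.

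\smallskip\noindent\emph{Case 1: $Q_o$ spans $o$.} The set $T$ does not span $o$, so some $i\in Q_o$ is not spanned by $T$. Set $\varphi(o)=i$.

\smallskip\noindent\emph{Case 2: $Q_o$ does not span $o$.} Then $|Q_o|=k_\ell$. Let $H=\{o'\in D-o:\rho(o')\geq\mu\rho_\ell\}$. Every item of $H+o$ has a share of at least $\mu\rho_\ell$, so $|H|\leq n_\ell-1<k_\ell$. Hence there is $i\in Q_o\setminus\varphi(H)$ such that $\varphi(H)+i$ is independent. Augment this set with items of $T$ to an independent set $T'$ with $|T'|\geq|T|$. The set $T'-i$ contains $\varphi(H)$ and all but at most one item of $T$. If an item $\varphi(o')\in T$ is missing from $T'-i$, remove $o'$ from $D$. Set $\varphi(o)=i$.

\smallskip
In both cases $\varphi$ remains an injection with an independent image. An item $o'$ removed while processing $o$ has $\rho(o')<\mu\rho(o)$, so it has not been processed yet. Thus the final set $D$ consists exactly of the processed items. Each of them caused at most one removal, which gives
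\[
(1+\mu)\sum_{o\in D}\rho(o)\geq\sum_{o\in O_1}\rho(o).
\]
Let $Y_\ell\subseteq P_\ell$ be the image of the items of level $\ell$ in $D$. As $\varphi(o)\geq o$ for all $o\in D$, we have $Y\preceq O$. The stated bound follows from~\eqref{eq:levels}, because $(1+\mu)^{-2}\geq1-2\mu$ and $\sum_or_o\leq\tau$.
\end{proof}

Finally, eviction and shifting place a union of whole blocks between $Y_\ell$ and most of $Y_\ell$ in the dominance order.

\begin{lemma}\label{lem:shift}
Let $Y_\ell\subseteq P_\ell$. Let $Y'_\ell$ be obtained by evicting the $3g_\ell$ items of smallest index from $Y_\ell$, or all its items if there are fewer. Then there is a union $Z_\ell$ of blocks of $P_\ell$ such that $Y'_\ell\preceq Z_\ell\preceq Y_\ell$.
\end{lemma}

\begin{proof}
Write $g=g_\ell$, and let $G_1,G_2,\ldots$ be the blocks from Line~\ref{line:blocks}. Let $u_h=|Y_\ell\cap(G_1\cup\cdots\cup G_{h-1})|$, so $u_1=0$. For $h\geq2$, include $G_h$ in $Z_\ell$ if and only if $\lfloor u_h/g\rfloor>\lfloor u_{h-1}/g\rfloor$. We have $u_h-u_{h-1}\leq g$, and every included block has exactly $g$ items. Therefore,
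\[
|Z_\ell\cap(G_1\cup\cdots\cup G_h)|=g\lfloor u_h/g\rfloor\qquad\text{for all }h.
\]
Fix $i\in[n]$. If no block meets $[i]$, then none of the three sets meets $[i]$. Otherwise, let $G_h$ be the last block that meets $[i]$. All earlier blocks are contained in $[i]$, so
\[
|Z_\ell\cap[i]|\leq g\lfloor u_h/g\rfloor\leq u_h\leq|Y_\ell\cap[i]|.
\]
For the other direction, if $h=1$ then $|Y_\ell\cap[i]|\leq g$. If $h\geq2$, then
\[
|Y_\ell\cap[i]|\leq u_{h-1}+2g\leq g\lfloor u_{h-1}/g\rfloor+3g\leq|Z_\ell\cap[i]|+3g.
\]
In both cases, $|Y'_\ell\cap[i]|=\max\{0,|Y_\ell\cap[i]|-3g\}\leq|Z_\ell\cap[i]|$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:structuring}]
Take the sets $Y_\ell$ of Lemma~\ref{lem:exchange}, and the corresponding sets $Y'_\ell$ and $Z_\ell$ of Lemma~\ref{lem:shift}. Let $Y^*$ be the set found in Line~\ref{line:intersection} for $(Z_0,\ldots,Z_L)$. Since the sets $Y_\ell$ are disjoint, for all $i$ we have
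\[
|Y^*\cap[i]|\leq\sum_\ell|Z_\ell\cap[i]|\leq|Y\cap[i]|\leq|O\cap[i]|.
\]
Thus $\supp(y)=Y^*\preceq O$. The set $Y'=\bigcup_\ell Y'_\ell$ is independent and satisfies the prefix constraints in Line~\ref{line:intersection}, so $c(Y^*)\geq c(Y')$. By~\eqref{eq:sumrho} and~\eqref{eq:poolvalue}, the eviction costs at most
\[
3\sum_\ell\rho_\ell g_\ell\leq3\mu^3\sum_\ell\rho_\ell k_\ell+3\sum_\ell\rho_\ell\leq10\mu\tau.
\]
Every item of $P_\ell$ has $c_i\geq\rho_\ell$. Lemmas~\ref{lem:exchange} and~\ref{lem:linear} therefore give
\[
c(Y^*)\geq\sum_\ell\rho_\ell|Y_\ell|-10\mu\tau\geq\sum_{o\in O}r_o-13\mu\tau\geq f(O)-F(x)-20\mu\tau.
\]
The first statement of Lemma~\ref{lem:linear}, applied to $Y^*$, completes the proof.
\end{proof}

\subsection{The Continuous Relaxation and Its Rounding}\label{sec:rounding}

\subsubsection{A Branching Continuous Greedy}

We do not know which vector in Lemma~\ref{lem:structuring} is the right one, so we follow all of them. Different steps may choose different bins. This causes no harm, because the bins chosen along the right branch are all dominated by the same target.

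\begin{proof}[Proof of Lemma~\ref{lem:relaxation}]
Let $\cX_0=\{0\}$. For $t=1,\ldots,1/\delta$, run Algorithm~\ref{alg:structuring} on every $x\in\cX_{t-1}$, and let $\cX_t$ consist of all the resulting points $x+y$. The entries of a point in $\cX_t$ are at most $t\delta$, so all calls are valid. Return $\cX=\cX_{1/\delta}$. The running time is $\big(n^{O(\mu^{-4})}\big)^{1/\delta}=n^{O(\mu^{-7})}$.

Every $x\in\cX$ is a sum of vectors $y^1,\ldots,y^{1/\delta}$, and
\begin{equation}\label{eq:average}
x\leq\delta\sum_{t=1}^{1/\delta}\one_{\supp(y^t)}.
\end{equation}
The right side is an average of independent sets, so $x\in P(\cM)$.

Given a target $O$, follow the branch $x^0=0,x^1,\ldots,x^{1/\delta}=x$ that takes the vector of Lemma~\ref{lem:structuring} at each step. By~\eqref{eq:average}, $x\preceq O$. Let $V=f(O)-20\mu\tau$. If $V\leq0$, the bound on $F(x)$ is trivial. Otherwise, $V-F(x^t)\leq(1-\delta)(V-F(x^{t-1}))$ for every $t$. Hence,
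\[
F(x)\geq\big(1-(1-\delta)^{1/\delta}\big)V\geq(1-e^{-1})f(O)-20\mu\tau.\qedhere
\]
\end{proof}

\subsubsection{Rounding into Exponentially Growing Blocks}

We now cut the fractional mass of $x$ into blocks that grow exponentially. We evict the head and a small fraction of every block. After this, the items sampled up to the end of a block are likely to fit into the mass that precedes the block. The sampling uses the swap rounding of~\cite{CVZ10}, whose properties are stated in Appendix~\ref{app:swap}.

\begin{algorithm}[h]
\DontPrintSemicolon
\KwIn{A $\tau$-bounded instance and $x\in P(\cM)$.}
Let $T_j=K(1+\mu)^j$ for $j\geq0$.\;
Let $H=\{i\in[n]:x([i])\leq T_0\}$ and $B_j=\{i\in[n]:T_j<x([i])\leq T_{j+1}\}$.\;
Set $x'_i=0$ for $i\in H$, and $x'_i=(1-3\mu)x_i$ for $i\notin H$.\;
Return the independent set $R$ obtained by swap rounding of $x'$ in $\cM$.\;
\caption{Evict and Round}\label{alg:rounding}
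\end{algorithm}

\begin{proof}[Proof of Lemma~\ref{lem:rounding}]
Since $0\leq x'\leq x$, we have $x'\in P(\cM)$. Let $N_j=|R\cap(B_0\cup\cdots\cup B_j)|$. As $(1-3\mu)(1+\mu)^2\leq1$,
\[
\E[N_j]\leq(1-3\mu)T_{j+1}\leq\frac{T_j}{1+\mu}.
\]
By Lemma~\ref{lem:swap}(1) and the inequality $T_j\geq K(1+\mu j)$,
\[
\Pr(N_j>T_j)\leq\exp\left(-\frac{\mu^2T_j}{6}\right)\leq\exp\left(-\frac{3}{\mu}-3j\right).
\]
These probabilities sum to less than $1/20$. Suppose that $N_j\leq T_j$ for all $j$. The set $H$ is a prefix of $[n]$ and $R\cap H=\emptyset$, so $|R\cap[i]|=0$ for $i\in H$. For $i\in B_j$ we have $|R\cap[i]|\leq N_j\leq T_j<x([i])$. This is the first property.

For the value, note that $x(H)\leq K$ and all derivatives are at most $\upsilon$. Setting the coordinates in $H$ to zero therefore decreases $F$ by at most $K\upsilon=\mu\tau$. By Claim~\ref{clm:basic}(1),
\[
F(x')\geq(1-3\mu)F(x)-\mu\tau.
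\]
If $F(x')<\mu\tau$, then $(1-4\mu)F(x)-2\mu\tau<0$, and the second property holds trivially. Otherwise, Lemma~\ref{lem:swap}(2) gives
\[
\Pr\big(f(R)\leq(1-\mu)F(x')\big)\leq\exp\left(-\frac{\mu^2F(x')}{8\upsilon}\right)\leq\exp\left(-\frac{\mu^3\xi}{8}\right)<\frac{1}{20}.
\]
Outside this event, $f(R)\geq(1-4\mu)F(x)-\mu\tau$. A union bound completes the proof.
\end{proof}

\section{Discussion}

We have shown that, up to an additive $\eps$, a norm budget costs nothing in the approximation ratio of monotone submodular maximization over a matroid. The proof uses neither the triangle inequality nor homogeneity. It uses only the fact that a lighter item can always replace a heavier one.

The argument depends on having a single matroid and a single order on the items. Case~1 of Lemma~\ref{lem:exchange} fails for matchings, and our results do not decide whether norm-budgeted matching has a PTAS. With two norm budgets on unrelated weight vectors there is no common order in which to scan the items. We also do not treat non-monotone objectives.

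Finally, the exponent of the running time depends on $\eps$. It would be interesting to know whether this is necessary when the norm is given by an oracle, and whether the ratio $1-e^{-1}$ can be attained exactly.

\appendix
\section{Elementary Facts on Submodular Functions}\label{app:basic}

\begin{proof}[Proof of Claim~\ref{clm:basic}]
(1) The derivative of $\gamma\mapsto F(\gamma z)$ is $\sum_iz_i\,\partial_iF(\gamma z)$, which is non-increasing in $\gamma$. The function is thus concave, and its value at $0$ is non-negative.

(2) Add the items of $T$ in increasing order of index. Since $T\cap[o-1]\subseteq O\cap[o-1]$, submodularity implies that the gain from $o$ is at least $a_o$.

(3) For a set $R$ and $o\in O$, let
\[
\Delta_o(R)=f\big(R\cup(O\cap[o])\big)-f\big(R\cup(O\cap[o-1])\big).
\]
If $o\in R$ then $\Delta_o(R)=0$. Otherwise submodularity applies, and in both cases $\Delta_o(R)\leq a_o$ and $\Delta_o(R)\leq f(R+o)-f(R-o)$. For $R$ sampled according to $z$, this gives $\E[\Delta_o(R)]\leq\min\{a_o,\partial_oF(z)\}$. Finally, by monotonicity,
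\[
\sum_{o\in O}\E[\Delta_o(R)]=\E[f(R\cup O)]-F(z)\geq f(O)-F(z).\qedhere
\]
\end{proof}

\section{Concentration Bounds for Swap Rounding}\label{app:swap}

\begin{lemma}[Chekuri, Vondr\'ak and Zenklusen~\cite{CVZ10}]\label{lem:swap}
Given a matroid $\cM$ on $I$ and $x\in P(\cM)$, randomized swap rounding returns in polynomial time an independent set $R$ with $\Pr(i\in R)=x_i$ for all $i\in I$. For every $\theta\in(0,1]$ the following hold.
\begin{enumerate}
\item If $U\subseteq I$ and $\eta\geq x(U)$, then $\Pr\big(|R\cap U|\geq(1+\theta)\eta\big)\leq\exp(-\theta^2\eta/3)$.
\item If $f$ is a non-negative monotone submodular function with marginal values in $[0,\upsilon]$, and $F$ is its multilinear extension, then $\Pr\big(f(R)\leq(1-\theta)F(x)\big)\leq\exp\big(-\theta^2F(x)/(8\upsilon)\big)$.
\end{enumerate}
\end{lemma}

\end{document}
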